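# Recognition of Unit Square Visibility Graphs: Weak Layouts, Fine Grids and Small Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is NP-hard to distinguish visibility graphs of unit squares on the half-integer grid from graphs that are not even the union of two planar graphs. This holds for maximum degree 5, and both the degree and the grid are best possible. In particular, recognising weak unit square visibility graphs is NP-complete, as conjectured by Casel, Fernau, Grigoriev, Schmid and Whitesides. We also strengthen their NP-completeness theorem for unit square visibility graphs to bipartite graphs of maximum degree 4, which is the optimal degree, and to planar graphs of bounded degree.

## 1 Introduction

A set of disjoint axis-parallel rectangles in the plane defines a graph, in which two rectangles are adjacent if they see each other horizontally or vertically. This paper concerns the case where all rectangles are unit squares. The resulting class is denoted by $\mathsf{USV}$. The *weak* class $\mathsf{USV}_w$ is obtained by allowing edges to be deleted, and $\mathsf{USGV}^k$ by requiring all coordinates to be multiples of $1/k$.

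Rectangle visibility graphs have thickness at most two, i.e., they are unions of two planar graphs [10]. They include all graphs of maximum degree 4 [5]. Their recognition is NP-complete by a result of Shermer [19], and that of graphs of thickness two by a result of Mansfield [14]. Larger thickness was treated recently in [12], and decompositions into two triangular forests in [4].

Unit squares were studied by Dean, Ellis-Monaghan, Hamilton and Pangborn [8], who characterised the trees and the complete bipartite graphs in $\mathsf{USV}$. Casel, Fernau, Grigoriev, Schmid and Whitesides [6] proved that recognising $\mathsf{USV}$ is NP-complete. Their reduction produces non-planar graphs of unbounded degree, and it depends on non-edges being non-visibilities. They conjectured that $\mathsf{USV}_w$ is hard as well. They also proposed to study the classes $\mathsf{USGV}^k$, since the known reduction for $k=1$ [9] fails for $k=2$. Chugg, Evans and Wong [7] later proved hardness of the variant in which the horizontal and the vertical edges are prescribed.

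Our main result (Theorem 1) is that *every* class between $\mathsf{USGV}^2$ and the graphs of thickness two is NP-hard to recognise, already for maximum degree 5. This proves the conjecture and settles all $k\ge2$. It also contains the hardness results of [6], [14] and [19] for $\mathsf{USV}$, thickness two and rectangle visibility graphs. (See [16] for a statement of this kind about intersection graphs.) We then show that $\mathsf{USV}$ is hard for bipartite graphs of maximum degree 4, whereas it contains all graphs of maximum degree 3 (Theorem 2). Finally, both $\mathsf{USV}$ and $\mathsf{USV}_w$ are hard for planar graphs of bounded degree (Theorem 3).

The main text gives the constructions and the ideas. The proofs of all lemmas are in the Appendix.

## 2 Preliminaries

We use the model of [6]. A *layout* is a finite set of pairwise disjoint, closed, axis-parallel unit squares. We identify a vertex $v$ with its square. Its *position* $(x_v,y_v)$ is the lower left corner, and $y_v$ is its *height*. The square *crosses* height $h$ if $y_v<h<y_v+1$. Two squares *overlap in $y$* if their heights differ by less than 1.

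A *lane* is a horizontal line that contains no side of a square. Two squares *see each other horizontally* if they are consecutive on some lane. The vertical notions are symmetric. A layout *represents* the graph of all pairs that see each other, and it *weakly represents* every spanning subgraph of this graph. Every edge is thus either horizontal or vertical. For a class $\mathfrak G$, we write $\mathrm{Rec}(\mathfrak G)$ for its recognition problem. The weak version of $\mathsf{USGV}^k$ is $\mathsf{USGV}^k_w$, and $\Theta_2$ is the class of graphs of thickness at most two.

We use two elementary facts. The second also underlies the proof that $K_5\notin\mathsf{USV}$ in [8].

* **(F1)** If $u,v$ overlap in $y$, then $|x_u-x_v|>1$. If, in addition, $|x_u-x_v|\le2$, then they see each other.
* **(F2)** If $u$ sees $v$, then no third position lies in the closed axis-parallel box spanned by their positions.

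Membership of $\mathrm{Rec}(\mathsf{USV})$ in NP is shown in [6], and it extends as follows.

**Lemma 1.** *For every $k$, $\mathsf{USGV}^k\subseteq\mathsf{USGV}^{k+1}$. The recognition problems for $\mathsf{USV}$, $\mathsf{USGV}^k$ and their weak versions are in NP.*

Suppose that every edge of a graph has been declared horizontal or vertical. The *rows* are the components of the spanning subgraph of horizontal edges, and the *columns* are those of the vertical edges. A *$k$-arrangement* of a row consists of a linear order of its vertices and of heights in $\frac1k\mathbb Z$, with the following property: squares placed at these heights, far apart and in this order, see each other exactly along the edges of the row. Arrangements of columns are symmetric. The order of an arrangement can be reversed. For even $k$, a path has a $k$-arrangement in *every* order, given by the heights $0,\frac12,1,\dots$ along the path.

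**Lemma 2.** *Suppose that no row shares two vertices with a column. Suppose also that the columns can be linearly ordered such that every row has a $k$-arrangement in the induced order, and that the same holds with rows and columns exchanged. Then the graph is in $\mathsf{USGV}^k$.*

## 3 Unit Square Grid Visibility Graphs and Thickness Two

A *splitting* of a graph is a 2-colouring of its edges in which both colour classes are planar. We need gadgets that control all splittings, although they are sparse enough to fit on the half-integer grid.

### 3.1 Combinatorial Properties of Webs

A *ladder* has $m$ *steps*. Step $h$ consists of vertices $a_h,l_h,r_h$, the edge $a_hl_h$, the *rung* $l_hr_h$ and, if $h>1$, the edges $l_{h-1}a_h$ and $r_{h-1}r_h$. An *ear in slot $i$* is an additional vertex adjacent to $a_{2i-1}$ and $a_{2i}$. Each slot holds at most one ear.

Let $\Gamma$ be a $3m$-regular bipartite graph of girth at least 36, with $\nu$ nodes in each part. Fix a linear order of its second part. The *web* of $\Gamma$ has the edges of $\Gamma$ as vertices.

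* The $3m$ edges at a node of the first part form a ladder. They are named $a_1,l_1,\dots,a_m,l_m,r_1,\dots,r_m$, in the order of their other endpoints.
* The $3m$ edges at a node of the second part form a path, called a *thread*.

Thus, every vertex lies in one ladder and one thread.

A planar graph of large girth has barely more edges than vertices. This is the source of the thickness bounds in [20]. In a web, it leaves just enough room for the threads and for ladders that hardly ever change colour.

**Lemma 3.** *Given a splitting of a web with ears, we can declare at most $6\nu$ steps* faulty, *including the first step of every ladder, such that the following holds. Call a maximal run of non-faulty steps of a ladder a* stretch. *Then every stretch induces a connected monochromatic subgraph, and every ear whose two neighbours lie in a stretch has an edge of the colour of this stretch.*

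### 3.2 The Recognition Problem

We reduce from monotone not-all-equal 3-satisfiability [18]. Let $F$ be an instance. The idea is to take many copies of a small graph that encodes $F$, and to attach them to ladders. Two long monochromatic ladders may be joined by a path of their colour. By planarity, however, this cannot happen for most pairs from two large families. So some copy contains no such path, and the colours of its ladders satisfy $F$.

**The cell.** For every variable $\alpha$, we introduce two *terminals* $\alpha$ and $\bar\alpha$. For every clause $(\alpha,\beta,\gamma)$, we introduce six new terminals $S,T,P_1,\dots,P_4$. The *cell* is a graph in which some vertices are designated as ears of terminals. For every clause, it contains

* the *core*, with the edges $p_1p_2,\ p_2p_3,\ p_3p_4,\ sp_1,\ sp_3,\ tp_2,\ tp_4$;
* two *connectors*, which are the paths $p_1\,f\,s'$ and $p_4\,g\,t'$.

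Here $p_i$ is an ear of $P_i$, the vertices $s,s'$ are ears of $S$, and $t,t'$ are ears of $T$. Moreover, we *couple* the pair $\{\alpha,\bar\alpha\}$ for every variable, and the pairs
$$\{S,\bar\alpha\},\quad \{T,\bar\gamma\},\quad \{P_i,\beta\}\ \ (1\le i\le4)$$
for every clause $(\alpha,\beta,\gamma)$. To couple a pair means to add an isolated vertex to the cell that is an ear of both terminals.

**The graph.** Number the terminals $0,\dots,N-1$, and let $d$ be the largest number of ears of a terminal. Choose a prime $L$ with $24N^2<L\le48N^2$, and let $m$ be the smallest power of 3 with $m\ge2dL$.

For every prime power $q$ and odd $k\geq 3$, Lazebnik and Ustimenko [11] define, by explicit equations over $\mathbb F_q$, a $q$-regular bipartite graph $D(k,q)$ with $2q^k$ nodes and girth at least $k+5$. Let $\Gamma$ consist of $L$ disjoint copies of $D(31,3m)$, so that $\nu=L(3m)^{31}$.

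The graph $G$ contains one web of $\Gamma$ for every terminal. It also contains $L\nu$ copies of the cell, indexed by $\mathbb Z_L\times\mathbb Z_L\times\{1,\dots,\nu/L\}$. For a terminal $\tau$, the cells are partitioned into the $\nu$ *$\tau$-lines*
$$\{(i,\,j+\tau i,\,b)\mid i\in\mathbb Z_L\}.$$
Lines of different terminals share at most one cell.

We match the $\tau$-lines with the ladders of the web of $\tau$. On such a ladder, the cell of the line with first coordinate $i\in\{0,\dots,L-1\}$ owns the slots $id+1,\dots,(i+1)d$. The corresponding $2d$ steps form the *$\tau$-segment* of the cell. We attach the ears of $\tau$ in this cell to distinct slots of the segment, with $s'$ directly below $s$ and $t'$ directly below $t$.

The graph $G$ has maximum degree 5 and can be constructed in polynomial time.

To obtain a layout, we interpret truth values as orientations. In each clause, at most one of $S$ and $T$ is then parallel to the core. If one of them is, the core fits behind its two ears, which hide it from the ladder.

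**Lemma 4.** *If $F$ is not-all-equal satisfiable, then $G\in\mathsf{USGV}^2$.*

Conversely, a clause with three equal values forces a monochromatic path from $S$ to $T$ through the core.

**Lemma 5.** *If $G\in\Theta_2$, then $F$ is not-all-equal satisfiable.*

Together with Lemma 1, this gives our main result.

**Theorem 1.** *For graphs of maximum degree 5, it is NP-hard to distinguish members of $\mathsf{USGV}^2$ from graphs of thickness at least three. Hence, $\mathrm{Rec}(\mathfrak G)$ is NP-hard on these graphs whenever $\mathsf{USGV}^2\subseteq\mathfrak G\subseteq\Theta_2$. In particular, it is NP-complete for $\mathsf{USV}$, $\mathsf{USV}_w$, and for $\mathsf{USGV}^k$ and $\mathsf{USGV}^k_w$ with any $k\ge2$.*

The theorem also covers the strong and weak visibility graphs of any family of rectangles that contains the unit square.

Neither number can be lowered, unless $\mathsf P=\mathsf{NP}$. All graphs of maximum degree 4 are in $\Theta_2$ [5, 10]. Moreover, all graphs in $\mathsf{USGV}^1$ have maximum degree at most 4, so a degree test separates them from the graphs outside $\Theta_2$.

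## 4 Unit Square Visibility Graphs

Thickness is no obstacle for graphs of maximum degree 4 or for planar graphs. For these inputs, we need the geometry of unit squares.

### 4.1 Graphs of Maximum Degree Four

We write $\mathrm{la}(M)\le2$ if the edges of a multigraph $M$ can be partitioned into two linear forests (disjoint unions of paths). For simple graphs, this implies membership in $\mathsf{USV}$ [8]. The same construction fits on a grid.

**Lemma 6.** *Every simple graph $M$ with $\mathrm{la}(M)\le2$ is in $\mathsf{USGV}^3$.*

Let $M$ be a loopless multigraph of maximum degree at most 4. We obtain $M^*$ by an operation of Meredith [15]: replace every vertex $v$ by a copy of $K_{3,4}$, and attach the edges at $v$ to distinct vertices of the larger part. Then $M^*$ is simple and triangle-free, and it has maximum degree 4. It is bipartite if $M$ is.

**Lemma 7.** *$\mathrm{la}(M^*)\le2$ if and only if $\mathrm{la}(M)\le2$.*

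The next lemma limits the ways in which unwanted visibilities can be blocked.

**Lemma 8.** *Consider a layout that represents a triangle-free graph. Suppose that a lane meets $u,v,w$ from left to right, and that $u$ sees both $v$ and $w$. Then $v$ sees a square $v'$ with $y_{v'}=y_v$ and $x_v<x_{v'}<x_w$.*

It follows that every copy of $K_{3,4}$ is laid out as a zigzag, and that each copy has a lane to itself. This sorts the copies from bottom to top, and horizontal edges can only join consecutive copies.

**Lemma 9.** *If $M$ is simple and $M^*\in\mathsf{USV}$, then $\mathrm{la}(M)\le2$.*

Deciding $\mathrm{la}(M)\le2$ is NP-complete for maximum degree 4 [17]. To obtain bipartite instances, we use the NP-completeness of deciding whether a digraph with all in- and out-degrees equal to 2 has two arc-disjoint Hamiltonian cycles (see [2, 3]).

**Lemma 10.** *Deciding $\mathrm{la}(M)\le2$ is NP-hard for bipartite multigraphs of maximum degree 4.*

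Given such an $M$, let $G=(M^*)^*$. If $\mathrm{la}(M)\le2$, then $G\in\mathsf{USGV}^3$ by Lemmas 7 and 6. If $G\in\mathsf{USV}$, then $\mathrm{la}(M)\le2$ by Lemmas 9 and 7. Finally, every graph of maximum degree 3 is a union of two linear forests [1], so Lemma 6 applies to it.

**Theorem 2.** *If $\mathsf{USGV}^3\subseteq\mathfrak G\subseteq\mathsf{USV}$, then $\mathrm{Rec}(\mathfrak G)$ is NP-hard for bipartite graphs of maximum degree 4, while all graphs of maximum degree 3 belong to $\mathfrak G$. In particular, $\mathrm{Rec}(\mathsf{USV})$ is NP-complete for bipartite graphs of maximum degree 4.*

### 4.2 Planar Graphs

Let $W$ be the planar graph that consists of a path $w_1\cdots w_{70}$ and two non-adjacent vertices $a,b$, each adjacent to the whole path. We call $w_{35}$ and $w_{36}$ its *ports*.

**Lemma 11.** *Consider a layout, possibly with further squares, in which all edges of $W$ are visibilities. Up to exchanging the axes, the following holds. The edges $w_{35}w_{36}$ and $aw_{35}$ are horizontal, $|x_a-x_{w_{35}}|>24$, and a port horizontally sees only its neighbours in $W$.*

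So every copy of $W$ has an orientation, and all other edges at its ports are perpendicular to it.

We reduce from planar 3-satisfiability [13]. Let $F$ be a formula with at most three literals per clause, on distinct variables, together with a plane drawing of its incidence graph. We build a graph $K$ with three kinds of edges: *plain edges*, *links* and *struts*. A *chain* is a path of links with new inner vertices.

* For every occurrence $e$ of a variable in a clause, take a plain path $u_e\,v_e\,j_e\,\ell_e\,j'_e\,v'_e\,u'_e$. Join $v_e$ and $v'_e$ by a chain of length 3.
* For every clause $C$, concatenate the paths of its occurrences by plain edges, in clockwise order. Add a first vertex $p_C$ and a last vertex $q_C$. This *clause path* has at most 22 edges. Close it to a cycle by a strut $p_Cq_C$.
* For every variable, take a plain path with one vertex $z_e$ per occurrence, in clockwise order. Join $z_e$ to $\ell_e$ by a chain, of length 3 if $e$ is positive and of length 2 otherwise.
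* If $e'$ is the clockwise successor of $e$ around its variable (possibly $e'=e$), join $u_e$ and $u'_{e'}$ by a chain of length 3.

The graph $K$ is planar. Indeed, the chains from $v_e$ to $v'_e$ can be drawn inside the clause cycles. The chains at $u_e,\ell_e,u'_e$ run side by side along the edge $e$ of the incidence graph, and neighbouring outer strands meet at the variable.

We obtain $G$ by gluing a copy of $W$ onto every link and every strut. A link is identified with $w_{35}w_{36}$, and a strut $p_Cq_C$ with $w_{35}a$. Gluing along an edge preserves planarity, and $G$ has maximum degree 71.

A literal is true if its two plain edges are parallel to the strut. Since the strut is long, some literal must be true for the clause cycle to close.

**Lemma 12.** *If $F$ is satisfiable, then $G\in\mathsf{USGV}^{70}$. If $G\in\mathsf{USV}_w$, then $F$ is satisfiable.*

**Theorem 3.** *If $\mathsf{USGV}^{70}\subseteq\mathfrak G\subseteq\mathsf{USV}_w$, then $\mathrm{Rec}(\mathfrak G)$ is NP-hard for planar graphs of maximum degree 71. In particular, $\mathrm{Rec}(\mathsf{USV})$ and $\mathrm{Rec}(\mathsf{USV}_w)$ are NP-complete for these graphs.*

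## 5 Conclusions

The smallest maximum degree at which recognition is hard is 4 for $\mathsf{USV}$ and for $\mathsf{USGV}^k$ with $k\ge3$. It is 5 for rectangle visibility graphs and for thickness two. For $\mathsf{USV}_w$, we have only shown that it is 4 or 5, and degree 4 remains open. We also do not know whether $\mathrm{Rec}(\mathsf{USGV}^2)$ is hard for degree 4. The constants in Theorem 3 are not optimised, and the degree threshold for planar graphs is open as well.

## Appendix

### Proof of Lemma 1

Disjointness and visibility depend only on the order, including ties, of the numbers $x_v,x_v+1$, and on that of the numbers $y_v,y_v+1$. Suppose that at most $k$ distinct fractional parts occur on an axis. Replacing them, in increasing order, by $0,\frac1k,\frac2k,\dots$ preserves the order. This proves the inclusion, and it moves every layout of $n$ squares to the $\frac1n$-grid.

A gap of more than 3 between consecutive coordinates can be shortened by 1 without changing the order. Hence, coordinates in $[0,3n]$ suffice. Such a layout is a certificate of polynomial size. ∎

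### Proof of Lemma 2

Choose an integer $J$ such that, after translation, all arrangements use coordinates in $[0,J-2]$. Let $v$ lie in the $i$-th column and the $j$-th row, with coordinates $\xi$ and $\eta$ in their arrangements. Place $v$ at $(Ji+\xi,\ Jj+\eta)$.

Any two vertices lie in different rows or in different columns, so their squares are disjoint. A lane meets at most one row, and it meets the squares of this row in the order of their columns. So the horizontal visibilities are exactly the horizontal edges. The vertical case is symmetric. ∎

### Proof of Lemma 3

Let $n=3m\nu$ be the number of vertices of the web. Call a step *marked* unless its rung is the highest rung of a monochromatic cycle of its ladder. Let $\kappa$ be the number of marked steps. First steps are marked.

A cycle of a ladder consists of the rungs of two steps $h'<h$ and the non-rung edges of the steps $h'+1,\dots,h$. Therefore, all edges of an unmarked step have the same colour, and consecutive unmarked steps have the same colour.

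Call an ear *wrong* if its neighbours lie in unmarked steps and both its edges have the colour opposite to these steps. Let $\omega$ be the number of wrong ears. We declare faulty all marked steps and, for every wrong ear, the step of its upper neighbour. It remains to prove $\kappa+\omega\le6\nu$.

We modify the graph. Delete the rungs of all unmarked steps and all ears that are not wrong. Replace every wrong ear by an edge of its colour between its neighbours. The resulting graph $H$ has $n$ vertices, and its colour classes are planar. A ladder has $3m-2$ non-rung edges and a thread has $3m-1$ edges, so
$$|E(H)|=2n-3\nu+\kappa+\omega .$$

A *piece* is a monochromatic component, with at least one edge, of the graph formed by the non-thread edges of $H$. The edge replacing a wrong ear is a piece by itself, since its ends have no other such edge of its colour. Every piece is a tree, since the highest rung of each monochromatic cycle was deleted.

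Deleting these rungs from top to bottom never disconnects a monochromatic component of a ladder. Moreover, the lowest step in which such a component has an edge is marked. A step has at most four edges, so there are at most $4\kappa+\omega$ pieces.

Fix a colour $c$. Let $H_c$ be its spanning colour class and $k_c$ its number of pieces. Contract every piece of $H_c$ to a node. All other vertices have degree at most 2. Remove them one by one, by deletion if the degree is at most 1 and by suppression otherwise. This is possible because the threads are disjoint paths. None of these operations decreases $|E|-|V|$, and we end with a planar multigraph on $k_c$ nodes.

A cycle with $j$ nodes in this multigraph lifts to a cycle of $H_c$. The lifted cycle alternates between paths within ladders and paths within threads, with at least one and at most $j$ paths of each kind. The vertices at which it changes are distinct edges of $\Gamma$, and they form a closed trail of length at most $2j$. Hence $j\ge18$.

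By Euler's formula, the multigraph has at most $\frac{18}{16}k_c$ edges. Thus $|E(H_c)|\le n+k_c/8$. Adding the bounds for both colours gives
$$2n-3\nu+\kappa+\omega\ \le\ 2n+\frac{4\kappa+\omega}{8},$$
which implies $\kappa+\omega\le6\nu$. ∎

### Proof of Lemma 4

**Orientations.** Fix a not-all-equal satisfying assignment. Call the terminal $\alpha$ horizontal if the variable $\alpha$ is true, and vertical otherwise. Orient the other terminals so that coupled terminals differ. In a clause $(\alpha,\beta,\gamma)$, the terminal $S$ is then oriented like $\alpha$, the terminal $T$ like $\gamma$, and every $P_i$ opposite to $\beta$.

The ladder edges and ear edges of a terminal receive its orientation, and its threads receive the other one. The core receives the orientation of $\beta$. So at most one of $S,T$ is parallel to the core. The edge $fs'$ is oriented like the core. The edge $p_1f$ is oriented like the core if $S$ is, and opposite to the core otherwise. The same rule applies to $gt'$, $p_4g$ and $T$.

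The rows are of the following kinds, and so are the columns, with the orientations exchanged.

* (a) A single vertex or a thread.
* (b) An edge $fs'$ or $gt'$.
* (c) A core, where neither $S$ nor $T$ is parallel to it.
* (d) A ladder of a horizontal terminal, with its ears. If the terminal is $S$ or $T$ and the core is horizontal, every cell of the line also contributes its core and the corresponding connector. If the terminal is $P_1$ or $P_4$, every cell may contribute the pendant edge $p_1f$ or $p_4g$.

A thread meets a ladder at most once. By the list above, the vertices that a row has in one cell lie in distinct columns. Only rows and columns of kind (d) meet several cells, and their lines share at most one cell. Thus, no row shares two vertices with a column.

**Order of the columns.** We use four consecutive groups.

1. The columns of kind (b).
2. The columns of kinds (c) and (d), the latter grouped by terminal. For a clause with a horizontal core, its vertical terminals appear in the order $S,P_1,\dots,P_4,T$ if $S$ is vertical, and in the order $T,P_4,\dots,P_1$ otherwise. These terminals belong to one clause only, so there is no conflict.
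3. The single vertices, with $f$ before $s'$ and $g$ before $t'$.
4. The threads, those of each web in the order fixed for $\Gamma$.

**Arrangements.** Rows of kinds (a) and (b) are paths. For the other kinds, let *level $j$* mean height $j/2$, and let *strip $j$* consist of the lanes between the heights $j/2$ and $(j+1)/2$. Strip $j$ meets exactly the squares of levels $j-1$ and $j$.

In a row of kind (d), the ladder comes last, in the order $a_1,l_1,\dots,a_m,l_m,r_1,\dots,r_m$. Put $a_h,l_h$ on level $h$ and $r_h$ on level $h-1$. Then strip $j$ meets
$$a_{j-1},\ l_{j-1},\ a_j,\ l_j,\ r_j,\ r_{j+1}$$
in this order, as far as these vertices exist. This realises exactly the ladder edges.

Put an ear in slot $i$ on level $2i$. It occupies the strips $2i$ and $2i+1$, where it sees $a_{2i-1}$ and $a_{2i}$. Different ears occupy different strips. A pendant vertex $f$ or $g$ lies in a column of kind (b), and hence to the left of its ear. We put it on the level of that ear.

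Suppose that the terminal is $T$ and the core is horizontal. Let $\lambda$ be the level of $t$, so that $t'$ has level $\lambda-2$. Put $p_1,p_2$ on level $\lambda$, put $s,p_3,p_4$ on level $\lambda-1$, and put $g$ on level $\lambda-2$. To the left of the ladder, the four strips of $t$ and $t'$ then read as follows.

| Strip | Squares from left to right |
|---|---|
| $\lambda+1$ | $p_1,\ p_2,\ t$ |
| $\lambda$ | $s,\ p_1,\ p_2,\ p_3,\ p_4,\ t$ |
| $\lambda-1$ | $s,\ p_3,\ p_4,\ g,\ t'$ |
| $\lambda-2$ | $g,\ t'$ |

The consecutive pairs are exactly the edges of the core and of the connector $p_4\,g\,t'$. The case of $S$ follows by the automorphism $p_i\leftrightarrow p_{5-i}$, $s\leftrightarrow t$, $f\leftrightarrow g$, $s'\leftrightarrow t'$. For a row of kind (c), use the same table without $g$ and $t'$.

The rows are ordered, and the columns arranged, symmetrically. Lemma 2 now applies with $k=2$. ∎

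### Proof of Lemma 5

Fix a splitting of $G$, and apply Lemma 3 to every web with its ears. Each web has at most $6\nu$ stretches, since every stretch follows a faulty step.

Discard every cell that has a faulty step in one of its segments. This discards at most $6N\nu$ cells. In the remaining cells, every segment lies in a stretch and therefore has a colour.

A *conflict* in such a cell is a path of some colour $c$, with all inner vertices in the cell, that joins two of the cell's segments of colour $c$. Fix two terminals $\tau\ne\tau'$ and a colour $c$. In the colour class $c$, contract all stretches of colour $c$ in the webs of $\tau$ and $\tau'$. From every cell that has a conflict of colour $c$ between $\tau$ and $\tau'$, select one such conflict.

The selected paths are internally disjoint. They join distinct pairs of stretches, because a $\tau$-line and a $\tau'$-line share at most one cell. So they yield a simple bipartite planar graph with at most $12\nu$ nodes. There are thus at most $24\nu$ of them.

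Altogether, at most
$$6N\nu+2\binom N2\cdot24\nu\ \le\ 24N^2\nu\ <\ L\nu$$
cells are discarded or have a conflict. Fix one of the other cells, and give every terminal the colour of its segment. Every ear of a terminal is joined to its segment by an edge of that colour. Hence, coupled terminals have different colours, since their common ear would otherwise give a conflict.

Suppose that the terminals $\alpha,\beta,\gamma$ of a clause all have colour $c$. Then $S$ and $T$ have colour $c$, and $P_1,\dots,P_4$ have the other colour $\bar c$. An edge $p_ip_{i+1}$ of colour $\bar c$ would give a conflict between $P_i$ and $P_{i+1}$. So the path $p_1p_2p_3p_4$ has colour $c$.

Likewise, $sp_1$ and $sp_3$ cannot both have colour $\bar c$, and neither can $tp_2$ and $tp_4$. So $s$ and $t$ are joined in colour $c$, which gives a conflict between $S$ and $T$. This contradiction shows that the colours of the variables form a not-all-equal satisfying assignment. ∎

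### Proof of Lemma 6

For each of the two forests, number all vertices by distinct integers such that two numbers differ by 1 exactly for the edges of this forest. Place a vertex with numbers $i$ and $j$ at $(\frac23i,\frac23j)$.

Two squares could only intersect if they were adjacent in both forests. A lane meets at most two squares, and two squares share a lane exactly if they are adjacent in the second forest. The vertical case is symmetric. ∎

### Proof of Lemma 7

The graph $K_{3,4}$ is the edge-disjoint union of the paths $b_1a_1b_3a_2b_4a_3b_2$ and $b_4a_1b_2a_2b_1a_3b_3$. Given two linear forests that partition $M$, name the vertices of each copy so that the edges of the first forest end in $\{b_1,b_2\}$ and those of the second in $\{b_3,b_4\}$. Inserting the two paths gives two linear forests that partition $M^*$.

Conversely, $K_{3,4}$ has 7 vertices and 12 edges. So two linear forests that partition $M^*$ both induce Hamiltonian paths in every copy. Contracting these paths gives two linear forests that partition $M$. ∎

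### Proof of Lemma 8

By (F2), $y_v$ does not lie in the closed interval between $y_u$ and $y_w$. After a reflection, $h=y_v$ is larger than both, so $u$ and $w$ cross $h$. The square $u$ sees $w$ on a lane at some height $h_0<h$, and it sees $v$ on a lane at some height $h_1>h$. Since $h_1-h_0<1$, no square between $u$ and $v$ meets a lane between $h_0$ and $h_1$. Such a square would block one of these two visibilities.

Let $w'$ be the right neighbour of $u$ on a lane just below $h$. Then $x_v\le x_{w'}\le x_w$. Either $w'=w$, or $w'$ lies above $h_0$. In both cases, $w'$ crosses $h$.

Hence, a lane just above $h$ meets $v$ and then $w'$. They are not adjacent, because $u$ sees both. So the right neighbour $v'$ of $v$ on this lane lies to the left of $w'$. By the choice of $w'$, it misses the lane just below $h$. Thus $y_{v'}=h$. ∎

### Proof of Lemma 9

Fix a layout that represents $M^*$. Consider a copy $X$ of $K_{3,4}$, with parts $A$ and $B$, where $|A|=3$. The vertices of $A$ have no neighbours outside $X$, and those of $B$ have at most one each.

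**Step 1: No two squares of $A$ overlap in $y$ (or, symmetrically, in $x$).**

Suppose that $a,a'\in A$ do, where $x_a<x_{a'}$ and, after a reflection, $y_a\le y_{a'}$. A rotation by $180^\circ$ that exchanges $a$ and $a'$ preserves these assumptions. By (F1), $x_{a'}-x_a>2$, so no square sees both vertically.

A square of $B$ that sees $a$ horizontally and $a'$ vertically has its position in $(x_{a'}-1,x_{a'}+1)\times(y_a-1,y_{a'}-1)$. Two such squares would be adjacent by (F1), so there is at most one. We call it $d$ if it exists. By symmetry, at most one square sees $a$ vertically and $a'$ horizontally.

We call the other squares of $B$ *flat*. They see both $a$ and $a'$ horizontally. Two flat squares between $a$ and $a'$ cannot overlap in $y$: Lemma 8 would give a square that hides the left one from $a'$.

Suppose first that a flat square lies to the left of $a$. By Lemma 8, $a$ sees a square $b^*$ of its own height between $a$ and $a'$. This square is in $B$, it is flat, and it hides everything further right from $a$. So $d$ does not exist, and $b^*$ is the only flat square to the right of $a$.

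If there were two flat squares $b,\tilde b$ with $x_{\tilde b}<x_b<x_a$, then (F2) would give $y_a<y_{\tilde b}<y_b$. Then $a$ and $b$ together would hide $a'$ from $\tilde b$. Hence $|B|\le3$, a contradiction. The case of a flat square to the right of $a'$ is symmetric.

So all flat squares lie between $a$ and $a'$. They overlap $a$ in $y$, but not each other, so there are at most two. Thus there are exactly two, and $d$ exists. The lower flat square $b$ satisfies $y_d<y_{a'}-1<y_b<y_a$ and $x_a<x_b<x_{a'}-1<x_d$. This contradicts (F2) for $a$ and $d$.

**Step 2: The shape of $X$.**

Let $a_1,a_2,a_3$ be the squares of $A$ from bottom to top. By Step 1, every square of $B$ has one of four patterns. Either it sees two $y$-consecutive squares of $A$ horizontally and the third vertically, or it sees two $x$-consecutive ones vertically and the third horizontally. Two squares with the same pattern would be adjacent by (F1). So every pattern occurs exactly once.

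Let $b$ see $a_1,a_2$ horizontally, and let $b'$ see $a_2,a_3$ horizontally. Then $b$ crosses $y_{a_2}$, and $b'$ crosses $y_{a_2}+1$.

If $a_2$ were not the middle square of $A$ in $x$-direction, some square of $B$ would see $a_1,a_3$ vertically and $a_2$ horizontally. It would overlap $b$ or $b'$ in $y$ and have $x$-distance less than 2 from both, contradicting (F1). So we may assume $x_{a_1}<x_{a_2}<x_{a_3}$.

Let $c$ see $a_1,a_2$ vertically, and let $c'$ see $a_2,a_3$ vertically. The squares $c$ and $b'$ both overlap $a_1$ in $x$, so by (F1) they do not overlap in $y$. Both overlap $a_3$ in $y$, and $b'$ crosses $y_{a_3}$. Hence $y_c\ge y_{b'}+1$. Symmetrically, $y_{c'}\le y_b-1$.

Consequently, the horizontal edges of $X$ form the path
$$c'\ a_1\ b\ a_2\ b'\ a_3\ c,$$
along which the heights strictly increase. The squares $c'$ and $b$ lie to the right of their neighbours on this path, and $b'$ and $c$ lie to the left of theirs. In particular, the open $y$-intervals of the squares of $X$ unite to an interval, the *extent* of $X$. Up to reflection, all this holds for every copy.

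**Step 3: Some lane meets $X$ and no other copy.**

Suppose not. Let $h=y_b$, and let $\ell^-$ and $\ell^+$ be lanes just below and just above $h$. Both start with $a_1$, which has no left neighbour.

The lane $\ell^+$ continues with $b$ and a square $z$ of another copy $Y$. The lane $\ell^-$ continues with $c'$ and a square $z'$ of another copy $Y'$. So $y_{c'}=h-1$. The lowest lanes through $c'$ meet no other square of $X$, so they also meet $z'$, the only outside neighbour of $c'$. Hence $y_{z'}=h-1$. Since $M$ is simple, $Y\ne Y'$.

Suppose that a square other than $a_1$ crosses $h$, and let $w$ be the leftmost one. All squares between $a_1$ and $w$ on $\ell^-$ have height $h-1$, and $z'$ is among them. The right neighbour of $z'$ on $\ell^-$ belongs to $Y'$, so its height differs from that of $z'$. It must therefore be $w$.

So $w$ lies in the smaller part of $Y'$, and $w\ne z$. The same argument on $\ell^+$ now shows that $w$ is the right neighbour of $z$ and belongs to $Y$. This is a contradiction.

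Hence, only $a_1$ crosses $h$. Then $y_z=h$, and $z$ is the lowest square of $Y$. The second lowest square of $Y$ crosses $h+1$. It lies to the right of $z$, because $b$ is the left neighbour of $z$ on all lanes through $z$.

The square $a_2$ also crosses $h+1$, so it has a right neighbour on a lane just above $h+1$. But its only right neighbour is $b$, which misses this lane. This contradiction completes Step 3.

Now order the copies by the lanes from Step 3. Two copies joined by a horizontal edge have intersecting extents. No lane of a third copy from Step 3 can lie between their two lanes, so they are consecutive in this order. As $M$ is simple, its horizontal edges form a linear forest. By symmetry, so do its vertical edges. ∎

### Proof of Lemma 10

Let $D$ be a digraph with $n\ge2$ vertices and all in- and out-degrees equal to 2. Fix a vertex $r$. Replace every vertex $v$ by $v^-$ and $v^+$, and every arc $(u,v)$ by an edge $u^+v^-$. For every $v\ne r$, join $v^-$ and $v^+$ by two parallel edges. The resulting bipartite multigraph $M$ has $2n$ vertices and $4n-2$ edges.

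Two arc-disjoint Hamiltonian cycles of $D$ give a partition of $M$ into two paths. Conversely, two linear forests that partition $M$ must be Hamiltonian paths. Each of them contains one edge of every parallel pair, and each has the ends $r^+$ and $r^-$, since these vertices have degree 2 in $M$. So each corresponds to a Hamiltonian cycle of $D$. ∎

### Proof of Lemma 11

After reflections, $x_a\le x_b$ and $y_a\le y_b$. Call $w_i$ *central* if its position lies in $[x_a,x_b]\times[y_a,y_b]$.

**Step 1: At most ten path vertices are not central.**

By (F2), no $w_i$ lies weakly above and to the right of $b$, or weakly below and to the left of $a$. Four side regions and two corner regions remain.

The side region $[x_a,x_b]\times(y_b,\infty)$ contains at most one $w_i$. Indeed, of two such positions, the lower one lies in the box spanned by the higher one and $a$ or $b$. The other three side regions are symmetric.

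In the corner region $(-\infty,x_a)\times(y_b,\infty)$, the $w_i$ form a strictly increasing sequence in both coordinates, again by (F2). Let $z$ precede $z'$ in this sequence. If $z'$ saw $a$ horizontally, then $z$ and $b$ would overlap in $y$, and every lane through both would meet $z'$ or $a$ in between. So $z'$ sees $a$ vertically and, symmetrically, $z$ sees $b$ horizontally.

Among four such squares, the middle two would thus have positions in $(x_a-1,x_a)\times(y_b,y_b+1)$ and would intersect. So each corner region contains at most three path vertices. The total is at most $4+6$.

**Step 2: The central vertices form a descending subpath.**

Let $v$ be central. By (F2), every other $w_i$ is strictly to the upper left or strictly to the lower right of $v$, and no edge joins these two quadrants. Hence, every path vertex between two central vertices is central, and the central subpath runs monotonically from the upper left to the lower right. By Step 1, it contains $w_{11},\dots,w_{60}$.

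A central vertex that sees $a$ horizontally and $b$ vertically has its position in $(x_b-1,x_b]\times[y_a,y_a+1)$. A central vertex to its lower right would intersect it, so it is an end of the subpath. The other mixed case is symmetric. Thus, each of $w_{12},\dots,w_{59}$ sees $a$ and $b$ in the same orientation.

If both orientations occurred, both sides of the central box would be shorter than 2, and the box would contain at most four positions. So we may assume that all these edges are horizontal.

Then $a,w_{12},\dots,w_{59}$ pairwise overlap in $y$. The path edges among them are horizontal, and their $x$-coordinates differ by more than 1. In either direction of the path, this gives $x_{w_{35}}-x_a>24$.

**Step 3: The ports.**

Let $v$ be a port, with path neighbours $u$ to its upper left and $w$ to its lower right. Suppose that $v$ horizontally sees a square $z\notin\{a,b,u,w\}$. By symmetry, $z$ lies to the left of $v$.

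Let $h_0,h_1,h_2,h_3$ be the heights of lanes that realise the edges $aw$, $av$, $au$, $ub$. These lanes must avoid the squares in between, so
$$y_a<h_0<y_v<h_1<y_u<h_2<y_a+1\le y_v+1<h_3<y_u+1 .$$
Every lane through $v$ meets $a$ or $u$, so $x_a<x_z<x_v$.

If $x_z<x_u$, then $z$ sees $v$ at a height between $y_v$ and $y_u$. Since $h_2-h_0<1$, it meets the lane at $h_0$ or the lane at $h_2$, and it blocks $aw$ or $au$.

If $x_z\ge x_u$, then $z$ must avoid the lanes at $h_0$, $h_1$ and $h_3$. It overlaps $v$ in $y$, and $h_1-h_0<1$, so it lies between $h_1$ and $h_3$. This gives $y_v<y_z<y_u$, contradicting (F2) for the edge $uv$. ∎

### Proof of Lemma 12

Call the plain edges of a clause path that are not incident with a vertex $\ell_e$ *reference edges*.

**From an assignment to a layout.** Make all reference edges horizontal and all struts vertical. Make the two plain edges at $\ell_e$ vertical exactly if the literal $e$ is true. Make the plain path of a variable vertical exactly if the variable is true.

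Orient the links alternately along every chain, such that the end links are perpendicular to the plain edges at their ends. For the link at $z_e$, this means horizontal exactly if the variable is true. The chain lengths make this consistent. Every copy of $W$ receives the orientation of its link or strut.

Every row or column is now a subpath of a plain path, a single vertex, or a copy of $W$. The two ends of a horizontal link lie in different columns. Indeed, one of them is an inner vertex of a chain, and its column is the copy of $W$ on the next link. Vertical links are symmetric. The ends of a strut lie in different rows, since the clause path contains a vertical edge. It follows that no row shares two vertices with a column.

The graph $W$ has a 70-arrangement in the order $a,w_1,\dots,w_{70},b$, with
$$y_a=0,\qquad y_{w_i}=\frac{70-i}{70},\qquad y_b=\frac{69}{70}.$$
A lane below height 1 meets $a,w_i,\dots,w_{70}$ for some $i$, followed by $b$ exactly if $i=1$. A lane above height 1 meets $w_1,\dots,w_i,b$ for some $i\le69$. All these values of $i$ occur.

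Order the columns that contain a vertex of $K$ arbitrarily. A horizontal copy of $W$ has only two vertices in $K$, and its other vertices form columns by themselves. We insert these columns such that the copy appears in the above order or in its reverse. The rows are treated in the same way. Lemma 2 gives $G\in\mathsf{USGV}^{70}$.

**From a weak layout to an assignment.** We may treat the components of the incidence graph separately. By Lemma 11, a link is perpendicular to every adjacent edge of $K$. So the plain edges at the two ends of a chain of length 3 are all parallel. It follows that all reference edges of the component are parallel, say horizontal. Since $p_C$ is a port, every strut is vertical, and $|y_{p_C}-y_{q_C}|>24$.

The links at the vertices $z_e$ of one variable are all parallel. Set the variable to true exactly if they are horizontal. By the lengths of the chains, the plain edges at $\ell_e$ are vertical exactly if the literal $e$ is true.

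If a clause $C$ had no true literal, then its clause path would consist of at most 22 horizontal edges. This would give $|y_{p_C}-y_{q_C}|<22$, a contradiction. Hence, $F$ is satisfied. ∎
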